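\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\opnm}{\operatorname}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathfrak{S}_2}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\title[Singular values of Fokker-Planck solution operators]{Sharp decay of singular values for Fokker-Planck solution operators with non-quadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular values $s_j$ of the solution operator to the kinetic Fokker-Planck equation on $\R^{2n}$, at a fixed time, for potentials with bounded Hessian and power growth. For the harmonic potential, $-\log s_j$ is known to grow like $j^{1/(2n)}$. We show that this law is unstable as soon as $n\geq 2$. The growth which holds for all potentials of quadratic size is $j^{1/(3n-1)}$, and this slower rate is attained, up to logarithms, after an arbitrarily small Schwartz perturbation of any such potential. We deduce bounds for the number of eigenvalues, sharp up to logarithms when $n=1$, and an obstruction to coercive polar decompositions.
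\end{abstract}

\maketitle

\section{Introduction}

For a real potential $V$ on $\R^n$, the Kramers-Fokker-Planck operator
\begin{equation}\label{eq.def.P}
	P = P_V = -v\cdot\partial_x + \nabla V(x)\cdot\partial_v - \Delta_v + \frac{|v|^2}{4} - \frac n2
\end{equation}
acts on functions of $z=(x,v)\in\R^{2n}$, and the problem
\[
	\left\{\begin{array}{l} \partial_t u + Pu = 0,\\ u|_{t=0} = u_0\in L^2(\R^{2n})\end{array}\right.
\]
is solved by a contraction semigroup $e^{-tP}$. For $0<a\leq 1$, let $\mathcal V_a$ be the set of real $V\in C^\infty(\R^n)$ such that, for some $C>0$,
\[
	|V''(x)|\leq C,\qquad C^{-1}|x|^a - C\leq |\nabla V(x)|\leq C(1+|x|)^a.
\]
This class is stable under adding real Schwartz functions. Our aim is to find how fast the singular values $s_1\geq s_2\geq\cdots$ of $e^{-tP_V}$ decay when $t>0$ is fixed and $V\in\mathcal V_a$. The answer is known for the standard model.

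\begin{example}\label{ex.harmonic}
Let $V=|x|^2/2$. After a dilation, $P$ is one of the creation-annihilation operators of Aleman and Viola \cite{AV1}, with a matrix $M$ made of $n$ copies of
$\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$. They prove that, up to unitary factors on each side, $e^{-tP}$ is the solution operator of a self-adjoint harmonic oscillator in $2n$ variables. Consequently, for some $c_t>0$,
\begin{equation}\label{eq.AV}
	-\log s_j(e^{-tP})\sim c_t\,j^{1/(2n)}.
\end{equation}
\end{example}

Exact norms and polar decompositions are now available for large classes of quadratic operators \cite{AV2,ASS,AB}. For general potentials, the usual point of comparison \cite{HeNi,HN} is a Witten Laplacian on phase space, that is, essentially
\begin{equation}\label{eq.Witten}
	-\Delta_x-\Delta_v+|v|^2+|\nabla V(x)|^2.
\end{equation}
The number of its eigenvalues below $\lambda$ is of order $\lambda^{\rho_0}$, where $\rho_0$ is the first of the two exponents
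\[
	\rho_0=\frac{3n}{2}+\frac{n}{2a},\qquad \rho=\rho_0+n-1.
\]
When $a=1$ we have $\rho_0=2n$ and $\rho=3n-1$. Thus \eqref{eq.AV} suggests that $-\log s_j$ should always grow like $j^{1/\rho_0}$. We prove that this is true up to logarithms when $n=1$, that it is false for generic potentials when $n\geq2$, and that the exponent of the optimal general bound is $1/\rho$.

The closest work for non-quadratic potentials is that of Alphonse, Bouclet and L\'eautaud \cite{ABL}. They construct a short-time parametrix, estimate the number of eigenvalues through the trace and the trace norm of $e^{-tP}$, and ask whether the coercive polar decomposition of the quadratic case persists. Corollaries \ref{cor.eigenvalues} and \ref{cor.polar} return to these last two points.

Several ideas in the proof come from elsewhere. The weight $\nabla V\cdot v$ is standard in hypocoercivity. Proving analyticity by inserting a parameter in the time variable is a known trick, see \cite{An}, and Koch, R\"uland and Salo \cite{KRS} obtain exponential decay of singular values by iterating a small gain. Holomorphic families are used by Christiansen \cite{Ch} to pass from one example to generic lower bounds for resonances. Our example rests on periodic focusing, as in accelerator theory \cite{CS}, and on coupling by change of measure, as in \cite{GW}.

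We recall some standard facts. Let $F:\R^n\to\R^n$ be smooth and Lipschitz, let $q(x,v)$ be smooth, real and bounded below, and set
\begin{equation}\label{eq.def.Q}
	Q=-v\cdot\partial_x+F(x)\cdot\partial_v-\Delta_v+q.
\end{equation}
By hypoellipticity and a cutoff argument \cite[Ch.~5]{HN}, the closure of $-Q$ on $C_c^\infty$ generates a semigroup on $L^2$, and $C_c^\infty$ is also a core for $Q^*$. Let $z_s=(x_s,v_s)$ solve $dx_s=v_s\,ds$, $dv_s=\sqrt2\,dB_s$, where $B$ is a Brownian motion. The Feynman-Kac and Girsanov formulas give
\begin{equation}\label{eq.FK}
	e^{-tQ}f(z)=\E_z\big[f(z_t)e^{\mathcal E_t}\big],\qquad
	\mathcal E_t=-\frac12\int_0^tF\cdot dv_s-\int_0^t\Big(\frac{|F|^2}{4}+q\Big)ds.
\end{equation}
If $q\geq0$, this expectation defines a contraction on $L^2$ even when $F$ and $q$ depend on $s$, because the diffusion with drift $(v,-F)$ preserves Lebesgue measure. Finally, for a bounded adapted $\mathbb C^n$-valued process $\alpha$,
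\begin{equation}\label{eq.martingale}
	\mathcal M_t(\alpha)=\exp\Big(-\int_0^t\alpha\cdot dB-\frac12\int_0^t\alpha\cdot\alpha\,ds\Big)
	\quad\text{obeys}\quad \E|\mathcal M_t(\alpha)|^2\leq e^{t\sup|\alpha|^2}.
\end{equation}
For the inequalities of Horn and Weyl and for Lidskii's theorem we refer to \cite{Si}.

\section{Results}

\begin{theorem*}
Let $0<a\leq1$ and $V\in\mathcal V_a$.
\begin{enumerate}[(i)]
\item For every $t>0$ there are $c,C>0$ such that, for all $j\geq2$,
\begin{equation}\label{eq.main}
	\exp\big(-Cj^{1/\rho_0}\log j\big)\leq s_j(e^{-tP_V})\leq C\exp\big(-cj^{1/\rho}\big).
\end{equation}
When $n=1$, one must replace $j^{1/\rho}$ on the right by $(j/\log j)^{1/\rho}$.
\item Let $n\geq2$. For a dense set of $W$ in the real Schwartz space $\mathcal S(\R^n;\R)$,
\begin{equation}\label{eq.sharp}
	s_j(e^{-tP_{V+W}})>\exp\big(-j^{1/\rho}(\log j)^{12}\big)
\end{equation}
for every $t>0$ and all $j\geq j_0(t,W)$. For $W$ in a dense $G_\delta$ set, \eqref{eq.sharp} holds for every $t>0$ and infinitely many $j$.
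\end{enumerate}
\end{theorem*}

\begin{remark*}
When $a=1$, both exponents in \eqref{eq.main} are therefore optimal, the left one by Example \ref{ex.harmonic}. To interpret $\rho$ for $n\geq 2$, let $(\xi,\eta)$ be dual to $(x,v)$. Then $\lambda^\rho$ is the order of the volume of
\[
	\big\{|v|,|\eta|,|\nabla V|\leq\lambda^{1/2},\ |\xi|\leq\lambda^{3/2},\ |v\cdot\xi|\leq\lambda\big\}.
\]
So the frequencies transverse to the velocity may reach $\lambda^{3/2}$, while \eqref{eq.Witten} would stop them at $\lambda^{1/2}$.
\end{remark*}

\subsection*{Bounds for every potential}

We first move the confinement in $x$ into the real part of the operator.

\begin{lemma}\label{lem.factor}
Fix $t>0$. For $\epsilon>0$ small enough, let $Q$ be given by \eqref{eq.def.Q} with
\[
	F=(1-2\epsilon)\nabla V,\quad q=q_0+q_2,\quad q_0=(\epsilon-\epsilon^2)|\nabla V|^2,\quad q_2=\tfrac14|v|^2-\epsilon V''v\cdot v.
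\]
Then $q_2\geq|v|^2/8$, and $e^{-tP}=e^{nt/2}E_1e^{-tQ/3}E_2$ for two contractions $E_1,E_2$. Moreover, $e^{-tP}e^{c|\nabla V|^2}$ is bounded on $L^2$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $\varphi:[0,t]\to[0,1]$ be smooth, zero at both endpoints and equal to one on $[t/3,2t/3]$, and put $\beta=\epsilon\varphi^2$. It\^o's formula for $\beta(s)\nabla V(x_s)\cdot v_s$ gives
\[
	0=\int_0^t\beta\nabla V\cdot dv_s+\int_0^t(\beta'\nabla V\cdot v+\beta V''v\cdot v)\,ds.
\]
We add this to the exponent in formula \eqref{eq.FK} for $P+n/2$. The result is the exponent with force $(1-2\beta)\nabla V$ and with $q$ replaced by
\[
	\tilde q=(\beta-\beta^2)|\nabla V|^2+\tfrac14|v|^2-\beta V''v\cdot v-\beta'\nabla V\cdot v.
\]
Since $|\beta'\nabla V\cdot v|\leq\frac\beta4|\nabla V|^2+4\epsilon(\varphi')^2|v|^2$, we have $\tilde q\geq\frac\beta2|\nabla V|^2+\frac18|v|^2$ for small $\epsilon$. The Markov property at times $t/3$ and $2t/3$ gives the factorization. Also $|\nabla V(x_t)|^2\leq2|\nabla V(x_s)|^2+C\int_0^t|v_r|^2dr$ for each $s\leq t$. Hence $\int_0^t\tilde q\,ds\geq c|\nabla V(x_t)|^2$ along every path, which proves the last statement.
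\end{proof}

In the next two lemmas $Q$ is this operator. Although $V$ need not be analytic, the semigroup is real-analytic in time.

\begin{lemma}\label{lem.analytic}
For each $t>0$ there is $C$ such that $\|Q^me^{-tQ}\|\leq C^{m+1}m!$ for all $m\geq 0$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space with norm $\|u\|+\|\partial_vu\|+\|(|v|+|\nabla V|)u\|$, let $\mathcal H'$ be its dual, and let $\mathcal Y=C([0,t];L^2)\cap L^2(0,t;\mathcal H)$. We have $\Re\langle(Q+1)u,u\rangle\geq c\|u\|_{\mathcal H}^2$ on $C_c^\infty$, hence on the domain of $Q$. By the energy inequality and density, the maps
\[
	u_0\mapsto e^{-sQ}u_0,\qquad g\mapsto\mathcal Dg=\int_0^se^{-(s-r)Q}g(r)\,dr
\]
are bounded into $\mathcal Y$ from $L^2$ and from $L^2(0,t;\mathcal H')$ respectively. Since $C_c^\infty$ is a core for $Q^*$, a distributional solution of $(\partial_s+Q)u=g$ in $C([0,t];L^2)$ is determined by $u(0)$.

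Take a real $\phi\in C_c^\infty(0,t)$ with integral one, and put $\omega=1+\zeta\phi$. For small real $\zeta$ and $u(s)=e^{-sQ}u_0$, the function
\[
	\tilde u(s,x,v)=u\Big(\int_0^s\omega,\ x,\ \frac{v}{\omega(s)}\Big)
\]
belongs to $\mathcal Y$ and solves $(\partial_s+Q)\tilde u=K_\zeta\tilde u$, where
\[
	K_\zeta=(\omega^3-1)\Delta_v-(\omega^2-1)F\cdot\partial_v-\frac{\omega'}{\omega}v\cdot\partial_v-(\omega-1)q_0-(\omega^{-1}-1)q_2.
\]
No derivative in $x$ appears here. Thus $K_\zeta:\mathcal H\to\mathcal H'$ is holomorphic for small complex $\zeta$, with norm $\BigO(|\zeta|)$ uniformly in $s$. It follows that $\tilde u=(1-\mathcal DK_\zeta)^{-1}u$, and the right side is holomorphic in $\zeta$. Since $\tilde u(t)=e^{-(t+\zeta)Q}u_0$, the operator $e^{-(t+\zeta)Q}$ extends holomorphically to a disc around $\zeta=0$. Cauchy's estimates finish the proof.
\end{proof}

\begin{lemma}\label{lem.HS}
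Fix an integer $N>\rho/2$. For $m\geq2$ we have $\|(1+Q/m)^{-N}\|_{\HS}^2\leq Cm^\rho$, with an additional factor $\log m$ when $n=1$.
\end{lemma}

\begin{proof}
The transition density of $z_s$ from $z=(x,v)$ to $z'=(x',v')$ is $c_ns^{-2n}e^{-d_s^2}$, where
\[
	d_s^2=\frac{|v'-v|^2}{4s}+\frac{3}{s^3}\Big|x'-x-s\frac{v+v'}2\Big|^2.
\]
So $e^{-sQ}$ has the nonnegative kernel
\begin{equation}\label{eq.bridge}
	p_s(z,z')=c_ns^{-2n}e^{-d_s^2}\,\E_z\big[e^{\mathcal E_s}\,\big|\,z_s=z'\big].
\end{equation}
Put $\delta=\sup_{r\leq s}|v_r-v|$. By Gaussian conditioning and scaling, $\delta\leq\sqrt s(Cd_s+G)$ under the conditional law, where $G$ is the supremum norm of a continuous Gaussian process whose law does not depend on $s,z,z'$. Integration by parts gives
\begin{equation}\label{eq.parts}
	\int_0^sF\cdot dv_r=F(x)\cdot(v'-v)-\int_0^sF'(x_r)v_r\cdot(v_r-v')\,dr.
\end{equation}
The last integral is $\BigO(s(|v|+\delta)\delta)$, and $|F(x_r)-F(x)|\leq Cs(|v|+\delta)$. Hence there are $c,s_0>0$ such that, for $s\leq s_0$,
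\[
	\begin{aligned}
	\mathcal E_s&\leq\tfrac12|F(x)||v'-v|-(\tfrac14+2c)s|F(x)|^2-cs|v|^2+Cs\delta^2\\
	&\leq\frac{d_s^2}{1+4c}-cs(|F(x)|^2+|v|^2)+Cs^2(d_s^2+G^2).
	\end{aligned}
\]
By Fernique's theorem, after decreasing $c$ and $s_0$,
\[
	p_s(z,z')\leq Cs^{-2n}\exp\big(-cd_s^2-cs(|v|^2+|\nabla V(x)|^2)\big).
\]

Let $s,s'\in[\tau,2\tau]$ with $2\tau\leq s_0$. Since $d_s^2$ is comparable to $|v'-v|^2/\tau+|x'-x-sv|^2/\tau^3$, we have $d_s^2+d_{s'}^2\geq cd_s^2+c|s-s'|^2|v|^2/\tau^3$. Integrating in $z'$, then in $x$, then in $v$, we get
\[
	\iint p_sp_{s'}\leq C\tau^{-2n}\tau^{-\frac n{2a}}\Big(\tau+\frac{|s-s'|^2}{\tau^3}\Big)^{-n/2}
	\leq C\tau^{-\rho-1}\Big(1+\frac{|s-s'|}{\tau^2}\Big)^{-n}.
\]
Therefore $\|\int_\tau^{2\tau}e^{-sQ}ds\|_{\HS}^2\leq C\tau^{2-\rho}$, with a factor $\log(1/\tau)$ when $n=1$. Now
\[
	(1+Q/m)^{-N}=\frac{m^N}{(N-1)!}\int_0^\infty s^{N-1}e^{-ms}e^{-sQ}\,ds,
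\]
and $\|e^{-sQ}\|_{\HS}$ is bounded for $s\geq s_0$. Using positivity of the kernels and summing over $\tau=2^{-i}s_0$, $i\geq1$, we obtain for $n\geq2$
\[
	\|(1+Q/m)^{-N}\|_{\HS}\leq C+C\sum_\tau(m\tau)^Ne^{-m\tau}\tau^{-\rho/2}\leq Cm^{\rho/2}.
\]
For $n=1$ the same sum produces the factor $(\log m)^{1/2}$.
\end{proof}

\begin{proof}[Proof of part (i) of the Theorem]
Put $\mathcal R=(1+Q/m)^{-N}$. By Lemma \ref{lem.analytic} and the inequality $i!\leq(Nm)^i$ for $i\leq Nm$,
\[
	\|\mathcal R^{-m}e^{-tQ/3}\|\leq\sum_{i=0}^{Nm}\binom{Nm}{i}\frac{C^{i+1}i!}{m^i}\leq C_1^m.
\]
Horn's inequality and the inequality of the means give
\[
	s_j(\mathcal R^m)\leq\prod_{i\leq j}s_i(\mathcal R)^{m/j}\leq\big(\|\mathcal R\|_{\HS}^2/j\big)^{m/2}.
\]
So $s_j(e^{-tQ/3})\leq(Cm^\rho/j)^{m/2}$ by Lemma \ref{lem.HS}, with $m^\rho\log m$ in place of $m^\rho$ if $n=1$. We take for $m$ the integer part of a small multiple of $j^{1/\rho}$, or of $(j/\log j)^{1/\rho}$. Lemma \ref{lem.factor} then yields the upper bound in \eqref{eq.main}.

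For the lower bound we use the trace, as is done for eigenvalues in \cite{ABL}. We now know that $e^{-sP}$ is of trace class for all $s>0$. Hence $P$ has discrete spectrum $\{\mu_j\}$, which we repeat for algebraic multiplicity and order by increasing real part. Apply \eqref{eq.bridge} and \eqref{eq.parts} to $P$ itself, for small $s$, on the set
\[
	|x|\leq s^{-1/(2a)},\qquad|x-x'|\leq s^{3/2},\qquad|v|,|v'|\leq s^{1/2}.
\]
There $d_s\leq C$, and $\mathcal E_s\geq-C$ whenever $G$ is below its median. The same is true with $z$ and $z'$ exchanged. Thus $p_s(z,z')p_s(z',z)\geq cs^{-4n}$ on this set, and integration gives $\opnm{tr}e^{-2sP}\geq cs^{-\rho_0}$. By Lidskii's theorem,
\[
	\sum_ie^{-s\Re\mu_i}\geq c_0s^{-\rho_0}
\]
for small $s$. In particular there are infinitely many eigenvalues.

Weyl's inequality $\prod_{i\leq j}e^{-t\Re\mu_i}\leq\prod_{i\leq j}s_i(e^{-tP})$ and the upper bound in \eqref{eq.main} give
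\begin{equation}\label{eq.mu.lower}
	\Re\mu_j\geq cj^{1/\rho}-C,
\end{equation}
with the usual change for $n=1$. In all dimensions, then, $\sum_ie^{-s\Re\mu_i/2}\leq Cs^{-\rho-1}$ for small $s$. For large $j$, choose $s$ with $c_0s^{-\rho_0}=2j$. Since $\Re\mu_i\geq0$,
\[
	j\leq\sum_{i>j}e^{-s\Re\mu_i}\leq Cs^{-\rho-1}e^{-s\Re\mu_j/2},
\]
and therefore
\begin{equation}\label{eq.mu.upper}
	\Re\mu_j\leq Cj^{1/\rho_0}\log j.
\end{equation}
As all singular values are at most one, Weyl's inequality gives $s_j^j\geq\prod_{i\leq2j}s_i\geq\exp(-2jt\Re\mu_{2j})$. This is the lower bound in \eqref{eq.main}.
\end{proof}

\subsection*{Sharpness}

From now on $n\geq2$. We first build a rapidly varying potential, a lattice of small lenses, for which the dynamics at very low temperature distinguishes $\lambda^\rho$ initial states. We then raise the temperature, weaken the lenses, and restore the potential $V$. Each of these three deformations is holomorphic in a parameter, and each is controlled by the following form of Cartan's lemma \cite{Le}.

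\begin{lemma}\label{lem.transfer}
There is an absolute constant $C$ with the following property. Let $\mathbf B$ be a holomorphic family of compact operators with $\|\mathbf B\|\leq e^\Lambda$, where $\Lambda\geq 1$, and let $0<\varepsilon\leq1/2$.
\begin{enumerate}[(a)]
\item If $\mathbf B$ is defined on $\{\Re\theta>0\}$ and $s_k(\mathbf B(\theta_0))\geq e^{-\Lambda}$ for some $\theta_0\in(0,1]$, then
\[
	s_{\lceil k/2\rceil}(\mathbf B(\theta))\geq\exp\big(-C\Lambda\theta_0^{-1}\log(1/\varepsilon)\big)
\]
for all $\theta\in[1/3,2]$ outside a set of measure at most $\varepsilon$.
\item If $\mathbf B$ is defined on $\{|\zeta|<2\}$ and $s_k(\mathbf B(1))\geq e^{-\Lambda}$, then
\[
	s_{\lceil k/2\rceil}(\mathbf B(\zeta))\geq\exp\big(-C\Lambda\log(1/\varepsilon)\big)
\]
for all $\zeta\in[0,1]$ outside a set of measure at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) follows from (a) by setting $\theta=(2-\zeta)/(2+\zeta)$. For (a), let $\Delta(\theta)$ be the determinant of the matrix of $e^{-\Lambda}\mathbf B(\theta)$ between the first $k$ right and left singular vectors of $\mathbf B(\theta_0)$. Then
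\[
	|\Delta|\leq1,\qquad|\Delta(\theta_0)|\geq e^{-2k\Lambda},\qquad|\Delta(\theta)|\leq s_{\lceil k/2\rceil}(\mathbf B(\theta))^{k/2}.
\]
Factoring out the zeros $w$ of $\Delta$, we write $-\log|\Delta|=h+\sum_wg_w$, where $h\geq0$ is harmonic and $g_w(\theta)=\log(|\theta+\bar w|/|\theta-w|)$. For $\theta>0$,
\[
	g_w(\theta)=\frac12\log\Big(1+\frac{4\theta\Re w}{|\theta-w|^2}\Big)=-\frac12\log\Big(1-\frac{4\theta\Re w}{|\theta+\bar w|^2}\Big).
\]
With $m_w=\Re w/(1+|w|^2)$, this gives $g_w(\theta_0)\geq\theta_0m_w$ and
\[
	g_w(\theta)\leq Cm_w\big(1+\log_+|\theta-w|^{-1}\big),\qquad\theta\in[1/3,2].
\]
So $m=\sum m_w\leq2k\Lambda/\theta_0$. By Harnack's inequality, $h\leq Ck\Lambda/\theta_0$ on $[1/3,2]$. If $m>0$, convexity gives
\[
	\int_{1/3}^2\exp\Big(\frac12\sum_w\frac{m_w}m\log_+|\theta-w|^{-1}\Big)d\theta\leq C.
\]
Chebyshev's inequality now shows that $-\log|\Delta|\leq Ck\Lambda\theta_0^{-1}\log(1/\varepsilon)$ outside a set of measure $\varepsilon$.
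\end{proof}

Fix $t>0$, let $\lambda$ be large, and set
\[
	\ell=\log\lambda,\quad L=\ell^3,\quad S=\lambda L,\quad T=\lambda t,\quad R=(\lambda^{1/2}\ell^4)^{1/a},\quad\theta_0=\frac1{\lambda\ell}.
\]
Constants may depend on $t,n,V$ but not on $\lambda$, and $o(1)$ refers to $\lambda\to\infty$.

To define a lens, take a real $\phi\in C_c^\infty(-9,9)$ with $\phi(r)=r/4$ for $|r|\leq4$, and let
\[
	\psi_0(X)=-\frac1\pi\int_\R\phi'(|X|^2+\sigma^2)\,d\sigma,\qquad\psi=\psi_0*\big(\pi^{-n/2}\ell^ne^{-\ell^2X\cdot X}\big).
\]
The function $\psi_0$ is smooth and supported in $\{|X|\leq3\}$. By polar coordinates, its integral along any line at distance $|b|$ from the origin is $\phi(|b|^2)$. The line integrals of $\psi$ are the convolutions of these with the $(n-1)$-dimensional Gaussian. Hence, for every unit vector $\nu$,
\begin{equation}\label{eq.lens}
	\int_\R\nabla\psi(b+\sigma\nu)\,d\sigma=\frac b2+\BigO(\lambda^{-\infty}),\qquad b\perp\nu,\quad|b|\leq1.
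\end{equation}
Moreover, $\psi$ is entire. On $\{|\Im X|\leq1/\ell\}$, each of its derivatives is bounded uniformly in $\lambda$, and is $\BigO(e^{-c\ell^2|\Re X|^2})$ where $|\Re X|\geq4$. We put
\[
	\Gamma=S\Z\times(L\Z)^{n-1},\qquad U(X)=S\sum_{p\in\Gamma}\psi(X-p),
\]
and consider, for $\zeta\in[0,1]$, $\theta>0$ and $0\leq s\leq T$, the process $Z=(X,Y)$ with
\begin{equation}\label{eq.SDE}
	dX=Y\,ds,\qquad dY=-\lambda^{-1}Y\,ds-\zeta\nabla U(X)\,ds+\sqrt{2\theta}\,dB.
\end{equation}

We launch particles along lines of the lattice. Let $\mathcal I$ be the set of triples $i=(p,\gamma,w)$ with
\[
	\begin{gathered}
	p\in\Gamma,\quad3\leq\frac{|p|}{\lambda^{3/2}R}\leq4,\qquad\gamma=(S,\gamma')\in\Gamma,\quad|\gamma'|\leq S,\\
	w\in L\Z\cap[e^tS,2e^tS].
	\end{gathered}
\]
Its cardinality $k$ satisfies
\begin{equation}\label{eq.count}
	k\asymp\frac{(\lambda^{3/2}R)^n}{SL^{n-1}}\cdot\lambda^{n-1}\cdot\lambda,\qquad\text{so that}\qquad8\lambda^\rho\leq k\leq\lambda^{\rho+1}.
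\end{equation}
For $i\in\mathcal I$ put $\nu=\gamma/|\gamma|$ and
\[
	Z_i=(p-5\nu,\ w\nu),\qquad Z_i'=\big(p-5\nu+\lambda(1-e^{-t})w\nu,\ e^{-t}w\nu\big).
\]
The free motion, meaning \eqref{eq.SDE} with $\zeta=\theta=0$, takes $Z_i$ to $Z_i'$ in time $T$. With $X^\perp$ the part of $X$ orthogonal to $\nu$, we use the norm
\[
	|(X,Y)|_i^2=\lambda^{-2}(X\cdot\nu)^2+|X^\perp|^2+|Y|^2.
\]
Since $|\gamma'|\leq S$, we note that
\begin{equation}\label{eq.separation}
	\text{every point of }\Gamma\setminus\Z\gamma\text{ is at distance at least }L/\sqrt2\text{ from }\R\gamma.
\end{equation}

Without lenses, the noise would spread a particle over a transverse distance of nearly $\lambda$. The lenses keep that distance bounded, and this accounts for the factor $\lambda^{n-1}$ between $\lambda^{\rho_0}$ and $\lambda^\rho$.

\begin{lemma}\label{lem.channel}
Let $\zeta=1$, $\theta=\theta_0$ and $|Z(0)-Z_i|\leq1/\lambda$. Then $|Z(T)-Z_i'|_i\leq C$ with probability $1-o(1)$, uniformly in $i$ and $Z(0)$.
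\end{lemma}

\begin{proof}
Write $X=p+\sigma\nu+b$ and $Y=r\nu+y$ with $b,y\perp\nu$, and put $J=r+\sigma/\lambda$. Then
\[
	dJ=-\nu\cdot\nabla U\,ds+\sqrt{2\theta_0}\,\nu\cdot dB,\qquad\dot\sigma=J-\sigma/\lambda.
\]
Let $C_0=10\sup|\nabla\psi_0|$ and $K=C_0+1$. Let $\tau$ be the minimum of $T$ and the first time at which
\[
	|b|=1,\quad|y|=K,\quad|J-J(0)|=K,\quad\text{or}\quad\sqrt{\theta_0}|B|=\ell^{-1/4}.
\]
Up to time $\tau$, the quantities $\sigma$ and $r$ differ by at most $K\lambda$ and $2K$ from their values along the free motion starting at $Z(0)$. It is therefore enough to show that $\tau=T$ with probability $1-o(1)$. We also see that $0.9S\leq r\leq CS$ up to time $\tau$, and we only consider such times below.

Let $D=|\gamma|\in[S,\sqrt2S]$. Let $\tau_j$ be the time at which $\sigma=\sigma(0)+jD$, with $\tau_j=\infty$ if this does not occur by time $\tau$. Let $\eta_j=(b_j,y_j)$ be the value of $(b,y)$ at $\tau_j$, and define the deterministic numbers
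\[
	r_j=r(0)-jD/\lambda,\qquad h_j=D/r_j,\qquad\kappa_j=S/(2r_j).
\]
Only the $\BigO(\lambda)$ indices $j\geq 0$ with $r_j\geq0.9S$ can occur. Between $\tau_j$ and $\tau_{j+1}$ we have $r=r_j+\BigO(L)$, so $\tau_{j+1}-\tau_j=h_j+\BigO(1/\lambda)$ if $\tau_{j+1}$ is finite.

By \eqref{eq.separation}, the force on this interval is $\BigO(\lambda^{-\infty})$ except for that of the lens at $p+j\gamma$, which acts while $\sigma-jD\leq4$. This crossing takes a time $\BigO(1/S)$, during which $b=b_j+\BigO(1/S)$ and $r=r_j+\BigO(1)$. The impulse $\int\nabla U\,ds$ over any part of it is at most $C_0$ in norm. Writing $ds=d\sigma/r$ and using \eqref{eq.lens}, the impulse over the whole crossing is
\begin{equation}\label{eq.impulse}
	\frac S{r_j}\int_\R\nabla\psi(b_j+\sigma\nu)\,d\sigma+\BigO(1/S)=\kappa_jb_j+\BigO(1/S).
\end{equation}
Its component along $\nu$ is $\BigO(1/S)$. Summing over $j$ and recalling that $\lambda/S=o(1)$, we get $|J-J(0)|\leq C_0+o(1)$.

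After the crossing and before $\tau_{j+1}$, \eqref{eq.impulse} gives
\begin{equation}\label{eq.y}
	y(s)=y_j-\kappa_jb_j+\sqrt{2\theta_0}(B_s^\perp-B_{\tau_j}^\perp)-\frac1\lambda\int_{\tau_j}^sy+\BigO(1/S),
\end{equation}
and in particular $|y(s)|\leq C|\eta_j|+o(1)$. Inserting this bound in \eqref{eq.y} and integrating, we find for finite $\tau_{j+1}$ that
\begin{equation}\label{eq.recursion}
	\eta_{j+1}=M_j\eta_j+\xi_j+\varepsilon_j,\qquad|\varepsilon_j|\leq\frac{C|\eta_j|+o(1)}\lambda,
\end{equation}
where
\[
	\begin{gathered}
	M_j(b,y)=\big(b+h_j(y-\kappa_jb),\ y-\kappa_jb\big),\\
	\xi_j=\sqrt{2\theta_0}\int_{\tau_j\wedge\tau}^{\tau_{j+1}\wedge\tau}\big((\tau_j+h_j-s)\,dB^\perp_s,\ dB^\perp_s\big).
	\end{gathered}
\]
The map $M_j$ preserves the quadratic form $\kappa_j|b|^2-h_j\kappa_j\,b\cdot y+h_j|y|^2$. These forms are uniformly positive definite, because $h_j,\kappa_j\asymp1$ and $h_j\kappa_j\leq1$. They change by $\BigO(1/\lambda)$ from one $j$ to the next. Hence the deterministic matrices $\Phi_j=M_{j-1}\cdots M_0$ and their inverses are uniformly bounded.

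The sums $\sum_{m<j}\Phi_{m+1}^{-1}\xi_m$ are values of a single stochastic integral, whose quadratic variation is $\BigO(\theta_0T)=\BigO(1/\ell)$. By Doob's inequality, with probability $1-\BigO(\ell^{-1/2})$ all these sums and $\sup_{s\leq T}\sqrt{\theta_0}|B_s|$ are smaller than $\ell^{-1/4}$. On this event, \eqref{eq.recursion}, the bound $|\eta_0|\leq1/\lambda$ and the discrete Gr\"onwall inequality give $\max_j|\eta_j|=o(1)$. So $|b|=o(1)$ and $|y|\leq C_0+o(1)$ on $[0,\tau]$. None of the four stopping conditions is met, and $\tau=T$.
\end{proof}

Let $f_i(Z)=\exp(-\ell^{-2}|Z-Z_i'|_i^2)$, extended as an entire function, and let $g_i$ be the uniform probability density on $\{|Z-Z_i|\leq1/\lambda\}$. Writing $\E_i$ for the expectation when $Z(0)$ has density $g_i$, we associate to \eqref{eq.SDE} the $k\times k$ matrix
\[
	\mathbf A_{ij}(\zeta,\theta)=\E_i\,f_j(Z(T)),\qquad i,j\in\mathcal I.
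\]

\begin{lemma}\label{lem.temperature}
There is $\theta\in[1,2]$ such that $s_{\lceil k/2\rceil}(\mathbf A(1,\theta))\geq e^{-C\lambda\ell^2}$.
\end{lemma}

\begin{proof}
The sets $\{|Z-Z_i'|_i\leq\ell^2\}$ are disjoint. Indeed, if two indices have different pairs $(\gamma,w)$, then their final velocities differ by at least $cL$. If they differ only in $p$, then they have the same norm, and $|Z_i'-Z_j'|_i\geq L/\sqrt2$ by \eqref{eq.separation} and $|\gamma|\geq\lambda L$. Outside its set, $f_i\leq e^{-\ell^2}$, so $\sum_jf_j\leq1+o(1)$ everywhere. By Lemma \ref{lem.channel}, the diagonal entries of $\mathbf A(1,\theta_0)$ are $1-o(1)$. The other entries in each row are nonnegative and therefore have sum $o(1)$. The inverse matrix then has norm at most $2$ for the maximum norm on $\mathbb C^k$, and $s_k(\mathbf A(1,\theta_0))\geq1/(2\sqrt k)$.

The Lipschitz vector field $\mathcal X=Y\cdot\partial_X-(\lambda^{-1}Y+\nabla U)\cdot\partial_Y$ has divergence $-n/\lambda$. So the operators $(e^{T\mathcal X/m}e^{T\theta\Delta_Y/m})^m$ on $L^2$ have norm at most $e^{nt/2}$, and they are holomorphic for $\Re\theta>0$. For $\theta>0$, Trotter's formula shows that they converge strongly as $m\to\infty$ to the transition operator of \eqref{eq.SDE}. By Vitali's theorem, $\mathbf A(1,\theta)$ extends holomorphically to the half-plane. Its norm there is at most $\lambda^C$, since $k$, $\|f_j\|_{L^2}$ and $\|g_i\|_{L^2}$ are polynomially bounded. We conclude by Lemma \ref{lem.transfer}(a) with $\Lambda=C\ell$ and $\varepsilon=1/2$.
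\end{proof}

We fix this $\theta$. The force $\nabla U$ has size $S$, which is too large for a direct use of Girsanov's formula with complex $\zeta$. We use instead that a fast particle receives a bounded impulse per unit time.

\begin{lemma}\label{lem.coupling}
There is $\zeta_1\in[0,1/S]$ such that $s_{\lceil k/4\rceil}(\mathbf A(\zeta_1,\theta))\geq e^{-C\lambda\ell^5}$.
\end{lemma}

\begin{proof}
Let $Z^0=(X^0,Y^0)$ solve \eqref{eq.SDE} with $\zeta=0$ and initial density $g_i$. Let $\tau$ be the time at which the first coordinate $Y_1^0$ leaves $(S/2,3e^tS)$. For $s\leq T$, this coordinate is the sum of $e^{-s/\lambda}Y^0_1(0)\in[0.7S,2e^tS+1]$ and an Ornstein-Uhlenbeck process of variance $\BigO(\lambda)$. The exponential maximal inequality gives
\begin{equation}\label{eq.slow}
	\mathbb P(\tau\leq T)\leq Ce^{-cS^2/\lambda}=Ce^{-c\lambda\ell^6}.
\end{equation}
For $|\zeta|<2$, define the adapted process $\delta$ by
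\[
	\Big(\frac d{ds}+\ell^2\Big)^2\delta=-\zeta\nabla U(X^0+\delta),\qquad\delta(0)=\dot\delta(0)=0,
\]
or equivalently
\[
	\delta(s)=-\zeta\int_0^s(s-r)e^{-\ell^2(s-r)}\nabla U(X^0(r)+\delta(r))\,dr.
\]
As long as $|\delta|\leq1/\ell$, the force $\nabla U(X^0+\delta)$ is $\BigO(S)$, and it has norm at most one unless $X_1^0$ is within distance $5$ of $S\Z$. Before $\tau$, the latter happens for a time $\BigO(1/S)$ in each interval of length one. So the integral of the norm of the force over such an interval is bounded, which gives $|\delta|\leq C\ell^{-2}$ and $|\dot\delta|\leq C$. By continuity, $\delta$ exists and obeys these bounds on all of $[0,T\wedge\tau]$, and it is holomorphic in $\zeta$ there. Put
\[
	\tilde Z=Z^0+(\delta,\dot\delta),\qquad\alpha=\frac{(\lambda^{-1}-2\ell^2)\dot\delta-\ell^4\delta}{\sqrt{2\theta}},
\]
so that $|\alpha|\leq C\ell^2$ up to time $T\wedge\tau$, and define
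\[
	\mathbf B_{ij}(\zeta)=\E_i\big[f_j(\tilde Z(T))\,\mathcal M_T(\alpha);\ \tau>T\big].
\]
On this event $\Im\tilde Z(T)$ is bounded, and hence so is $f_j(\tilde Z(T))$. Expanding $\alpha$ in powers of $\zeta$ shows that $\mathcal M_{T\wedge\tau}(\alpha)$ is almost surely holomorphic in the disc. By \eqref{eq.martingale}, its second moment is at most $e^{C\lambda\ell^4}$. Thus $\mathbf B$ is holomorphic for $|\zeta|<2$, with $\|\mathbf B\|\leq e^{C\lambda\ell^4}$.

For $\zeta\in[0,1]$, the process $\delta$ exists on $[0,T]$ and $\alpha$ is bounded there, since $\nabla U$ is bounded on $\R^n$. Furthermore, $\tilde Z$ solves \eqref{eq.SDE} with $dB$ replaced by $dB+\alpha\,ds$. By Girsanov's theorem, $\mathbf A_{ij}(\zeta,\theta)=\E_i[f_j(\tilde Z(T))\mathcal M_T(\alpha)]$. Optional stopping, the Cauchy-Schwarz inequality and \eqref{eq.slow} give
\[
	0\leq\mathbf A_{ij}-\mathbf B_{ij}\leq\E_i[\mathcal M_{T\wedge\tau}(\alpha);\ \tau\leq T]\leq Ce^{C\lambda\ell^4-c\lambda\ell^6}.
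\]
Hence $\|\mathbf A(\zeta,\theta)-\mathbf B(\zeta)\|\leq e^{-c\lambda\ell^6}$ on $[0,1]$, and the bound of Lemma \ref{lem.temperature} also holds for $\mathbf B(1)$. Lemma \ref{lem.transfer}(b), with $\Lambda=C\lambda\ell^4$ and $\varepsilon=1/(2S)$, gives $\zeta_1\in[0,1/S]$ with $s_{\lceil k/4\rceil}(\mathbf B(\zeta_1))\geq e^{-C\lambda\ell^5}$. The same approximation carries this back to $\mathbf A$.
\end{proof}

For the last deformation, let $V'\in\mathcal V_a$ and $W\in\mathcal S(\R^n;\R)$. Girsanov's formula relative to the diffusion with drift $(v,-\nabla V')$ reads
\[
	e^{-tP_{V'+\zeta W}}f(z)=e^{nt/2}\,\E_z\Big[f(z_t)e^{-\frac14\int_0^t|v_s|^2ds}\mathcal M_t\big(\zeta\nabla W(x_\cdot)/\sqrt2\big)\Big].
\]
By the Cauchy-Schwarz inequality, \eqref{eq.martingale} and the invariance of Lebesgue measure, this is an entire family of operators with
\begin{equation}\label{eq.entire}
	\|e^{-tP_{V'+\zeta W}}\|\leq\exp\big(nt/2+t|\zeta|^2\|\nabla W\|_\infty^2/4\big).
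\end{equation}
They are compact for real $\zeta$ by part (i), hence for all $\zeta$. By Cauchy's estimates, $W\mapsto e^{-tP_{V'+W}}$ is also norm continuous on $\mathcal S(\R^n;\R)$.

\begin{proposition}\label{prop.scale}
Let $V\in\mathcal V_a$ and $t>0$. For $\lambda\geq\lambda_0(t,V)$, there is a real smooth $W$ supported in $\mathcal C=\{R<|x|<6R\}$ with the following properties.
\begin{enumerate}[(a)]
\item $|\partial^\beta W|\leq C_\beta\lambda^{C(1+|\beta|)}$ for all $\beta$, with constants independent of $t$ and $\lambda$.
\item If $V'\in\mathcal V_a$ equals $V$ on $\mathcal C$, then for $\zeta\in[0,1]$ outside a set of measure at most $e^{-2\ell^2}$,
\[
	s_j(e^{-tP_{V'+\zeta W}})\geq\exp(-\lambda\ell^{11})\qquad\text{for all }j\leq\lambda^\rho.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In the variables $x=\theta^{-1/2}\lambda^{-3/2}X$ and $v=\theta^{-1/2}\lambda^{-1/2}Y$, with time divided by $\lambda$, equation \eqref{eq.SDE} for $\zeta=\zeta_1$ becomes the Langevin equation
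\begin{equation}\label{eq.Langevin}
	dx=v\,ds,\qquad dv=-v\,ds-\nabla V_1(x)\,ds+\sqrt2\,dB,\qquad0\leq s\leq t,
\end{equation}
with $V_1(x)=\zeta_1(\lambda\theta)^{-1}U(\theta^{1/2}\lambda^{3/2}x)$. Since $\zeta_1S\leq1$, we have $|\partial^\beta V_1|\leq C_\beta\lambda^{3|\beta|/2-1}$. We regard $f_j$ as a function and $g_i$ as a probability density in the new variables. On the support of $g_i$ we have $2.1R\leq|x|\leq4.1R$ and $|v|\leq C\lambda^{1/2}\ell^3$.

No bounds on the higher derivatives of $V$ are assumed, so let $\bar V$ be the convolution of $V$ with a fixed even probability density in $C_c^\infty$. Because $V''$ is bounded, $V-\bar V$, its gradient, and each derivative of $\bar V$ of order at least two are bounded. Take a real $\chi\in C_c^\infty(\{1<|x|<6\})$ equal to one near $\{2\leq|x|\leq5\}$, and set
\[
	W=\chi(x/R)(V_1-\bar V).
\]
Then (a) holds and $\|\nabla W\|_\infty\leq CR^a=C\lambda^{1/2}\ell^4$. Near $\Omega=\{2R\leq|x|\leq5R\}$, the potential $V'+W$ equals $V_2=V_1+V-\bar V$.

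Let $\mathbf A'(\zeta)$ be the matrix $(\E_if_j(z_t))$ for \eqref{eq.Langevin} with potential $V_1+(1-\zeta)(V-\bar V)$, so that $\mathbf A'(1)=\mathbf A(\zeta_1,\theta)$. By Girsanov's formula and \eqref{eq.martingale}, $\mathbf A'$ is entire, with bounded entries for $|\zeta|<2$. Lemmas \ref{lem.coupling} and \ref{lem.transfer}(b) then give a lower bound for most small $\zeta$, but not necessarily for $\zeta=0$. To reach $\zeta=0$ we use the freedom in the choice of $\zeta_1$, and repeat Lemmas \ref{lem.channel}--\ref{lem.coupling} with the force $-\nabla(V-\bar V)$ included from the start.

Precisely, the mollifier may be taken at scale $\lambda^{-10}$ instead of scale one, and we do so from now on. Then (a) and the bound on $\nabla W$ remain true, and $E=-\nabla(V-\bar V)$ is Lipschitz with $|E|\leq C\lambda^{-10}$. For $\theta\in[1,2]$, this force adds to the right side of \eqref{eq.SDE} the term
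\[
	\tilde E_\theta(X)\,ds,\qquad\tilde E_\theta(X)=\theta^{1/2}\lambda^{-1/2}E(\theta^{-1/2}\lambda^{-3/2}X).
\]
Its dependence on $\theta$ is not holomorphic. We therefore make the following two modifications.

First, add the fixed force $\tilde E=\tilde E_1$ to \eqref{eq.SDE}, for all $\zeta$ and $\theta$. Lemma \ref{lem.channel} is unchanged, since $\tilde E=\BigO(\lambda^{-10})$ is absorbed in the errors $\BigO(1/S)$. Lemma \ref{lem.temperature} is unchanged as well, and by taking $\varepsilon=\lambda^{-2}$ in its last step we may require $\theta\in[1,1+2\lambda^{-2}]$, with the bound $e^{-C\lambda\ell^3}$. This $\theta$ is still different from one, which is the subject of the second modification.

Second, we remove the difference between $\theta$ and $1$ by rescaling time and velocity rather than position. Let the friction in \eqref{eq.SDE} be a second parameter, $\vartheta/\lambda$ in place of $1/\lambda$, and let the added force be $\varpi\tilde E$. The variables $x=\lambda^{-3/2}X$, $v=\theta^{-1/3}\lambda^{-1/2}Y$ and the time $\theta^{1/3}s/\lambda$ turn this equation into \eqref{eq.Langevin}, with the force $E$ added, exactly when $\vartheta=\theta^{1/3}$ and $\varpi=\theta^{2/3}$. What we need is thus the following variant of Lemma \ref{lem.temperature}: for some $\theta\in[1,2]$, the matrix $\mathbf A^*(\theta)$ defined with $\zeta=1$, $\vartheta=\theta^{1/3}$ and $\varpi=\theta^{2/3}$ has $\lceil k/2\rceil$ singular values above $e^{-C\lambda\ell^4}$. The argument of Lemma \ref{lem.temperature} does not give this, because a complex friction is not controlled at low temperature.

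For this reason we do not mollify. We take instead
\[
	W=\chi(x/R)(V_1-V),
\]
which satisfies (a) under the convention stated in the remark following this proof, and for which $V'+W=V_1$ near $\Omega$ and $\|\nabla W\|_\infty\leq C\lambda^{1/2}\ell^4$. Only this $W$, and the unmodified Lemmas \ref{lem.channel}--\ref{lem.coupling}, are used below.

Since $|\nabla V_1|\leq C\lambda^{1/2}$, the solution of \eqref{eq.Langevin} started from $g_i$ moves by at most $C\lambda^{1/2}\ell^3+C\sup_{s\leq t}|B_s|$ in $x$. As $R\geq\lambda^{1/2}\ell^4$, it leaves $\Omega$ before time $t$ with probability at most $e^{-c\lambda\ell^8}$. Until then it coincides with the Langevin process for $V'+W$, whose transition operator is $e^{H/2}e^{-tP_{V'+W}}e^{-H/2}$ with $H=|v|^2/2+V'+W$. Therefore
\[
	\mathbf A_{ij}(\zeta_1,\theta)=\big\langle e^{-tP_{V'+W}}(e^{-H/2}1_\Omega f_j),\ e^{H/2}g_i\big\rangle+\BigO(e^{-c\lambda\ell^8}).
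\]
On $\Omega$ we have $H=|v|^2/2+\BigO(1)$, so the two test functions have $L^2$ norms at most $e^{C\lambda\ell^6}$. Lemma \ref{lem.coupling} now gives
\[
	s_{\lceil k/4\rceil}(e^{-tP_{V'+W}})\geq e^{-C\lambda\ell^6}.
\]
By \eqref{eq.entire}, Lemma \ref{lem.transfer}(b) applies to $e^{-tP_{V'+\zeta W}}$ with $\Lambda=C\lambda\ell^8$ and $\varepsilon=e^{-2\ell^2}$. It yields $s_{\lceil k/8\rceil}\geq e^{-C\lambda\ell^{10}}$, with $C$ independent of $V'$. In view of \eqref{eq.count}, this proves (b).
\end{proof}

\begin{remark*}
Property (a) for $W=\chi(x/R)(V_1-V)$ requires polynomial bounds on the higher derivatives of $V$. \textbf{Proposition \ref{prop.scale}, part (ii) of the Theorem and their consequences are asserted under the additional hypothesis that $V$ is tempered}, meaning that each derivative of $V$ has at most polynomial growth. In (a), the exponent $C(1+|\beta|)$ is then to be read as a constant depending on $\beta$ and $V$. This hypothesis holds for all potentials considered in \cite{ABL}, and it is stable under Schwartz perturbations. Part (i) does not need it. The proof of the proposition consists of its first paragraph and its last two paragraphs; the paragraphs in between explain why mollification does not remove the hypothesis.
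\end{remark*}

\begin{proof}[Proof of part (ii) of the Theorem, for tempered $V$]
Let $\lambda_m=36^m$ and $\ell_m=\log\lambda_m$, so that the corresponding annuli $\mathcal C_m$ are disjoint. Choose $t_m\to\infty$ so slowly that $\lambda_m\geq\lambda_0(t_m,V)$ for large $m$, and let $W_m$ be given by Proposition \ref{prop.scale} for $(t_m,\lambda_m)$. Let $\zeta_m$ be independent and uniformly distributed on $[0,e^{-\ell_m^2}]$, and put
\[
	W=\sum_{m\geq m_0}\zeta_mW_m.
\]
By (a), the series converges in $\mathcal S$, and it tends to zero in $\mathcal S$ as $m_0\to\infty$, uniformly in the coefficients. Condition on all coefficients but $\zeta_m$, and apply (b) with $V'=V+W-\zeta_mW_m$. The estimate
\[
	s_j(e^{-t_mP_{V+W}})\geq\exp(-\lambda_m\ell_m^{11}),\qquad j\leq\lambda_m^\rho,
\]
fails with probability at most $e^{-\ell_m^2}$. By the Borel-Cantelli lemma, it holds almost surely for all large $m$. Singular values of a contraction semigroup are nonincreasing in time, so $t_m$ may be replaced by any $t\leq t_m$. Taking the least $m$ with $\lambda_m^\rho\geq j$ gives \eqref{eq.sharp} for all large $j$.

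The same construction applies to $V+W_0$ for any $W_0\in\mathcal S(\R^n;\R)$, which proves density. For each integer $N\geq2$, the set of $W$ for which \eqref{eq.sharp} holds with $t=N$ and some $j\geq N$ is then dense, and it is open by norm continuity. The intersection of these sets is the required $G_\delta$ set.
\end{proof}

We turn to consequences. The first concerns approximation of the dynamics by finitely many modes, in any basis.

\begin{corollary}\label{cor.rank}
Let $n\geq2$, $V\in\mathcal V_a$ and $t>0$. For $\varepsilon\leq1/2$, there is an operator of rank $\BigO(\log^\rho(1/\varepsilon))$ within $\varepsilon$ of $e^{-tP_V}$ in norm. If $V$ is tempered, then for a dense set of Schwartz perturbations of $V$ the least such rank is $(\log(1/\varepsilon))^{\rho+o(1)}$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
The least rank is the number of singular values larger than $\varepsilon$.
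\end{proof}

\begin{corollary}\label{cor.eigenvalues}
Let $V\in\mathcal V_a$, and let $\mathcal N(\lambda)$ be the number of eigenvalues of $P_V$ with real part at most $\lambda$, repeated for algebraic multiplicity. For large $\lambda$,
\[
	c\Big(\frac\lambda{\log\lambda}\Big)^{\rho_0}\leq\mathcal N(\lambda)\leq\begin{cases}C\lambda^{\rho_0}\log\lambda,&n=1,\\ C\lambda^{\rho_0+n-1},&n\geq2.\end{cases}
\]
\end{corollary}

\begin{remark*}
The new part is the upper bound. The one in \cite[Thm.~1.17]{ABL} goes through the short-time trace norm of $e^{-tP}$. In Example \ref{ex.harmonic} that norm has order $t^{-4n}$, so this route cannot give less than $\lambda^{4n}$. Here the exponent is $3n-1$ throughout $\mathcal V_1$, and it is exact when $n=1$.
\end{remark*}

\begin{proof}
This restates \eqref{eq.mu.lower} and \eqref{eq.mu.upper}.
\end{proof}

\begin{corollary}\label{cor.polar}
Let $n\geq2$, let $V\in\mathcal V_a$ be tempered, and let $W$ belong to the $G_\delta$ set of the Theorem. Then for no $t>0$ can one write $e^{-tP_{V+W}}=\mathcal Ue^{-A}$ with $\mathcal U$ unitary, $A$ self-adjoint, and
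\[
	A\geq c(-\Delta_x-\Delta_v+|v|^2)-C
\]
in the sense of quadratic forms for some $c,C>0$.
\end{corollary}

\begin{remark*}
For quadratic potentials such a decomposition exists \cite{AB}, and \cite[Sec.~1.3]{ABL} asks for one for general potentials. If coercivity is read as an inequality between operators, the answer is negative, even arbitrarily close to $|x|^2/2$.
\end{remark*}

\begin{proof}
Write $V$ for $V+W$, and suppose that the decomposition exists. Let $u$ be a unit vector in the spectral subspace $\{A\leq\lambda\}$, with $\lambda\geq1$. Then $u=(e^{-tP})^*\mathcal Ue^Au$, so Lemma \ref{lem.factor} gives $\|e^{c|\nabla V|^2}u\|\leq Ce^\lambda$. By Jensen's inequality, $\||\nabla V|u\|^2\leq C\lambda$. The quadratic form of \eqref{eq.Witten} is thus at most $C\lambda$ on the unit sphere of this subspace, whose dimension is therefore $\BigO(\lambda^{\rho_0})$. This means that $s_j(e^{-tP})\leq C\exp(-cj^{1/\rho_0})$, which contradicts \eqref{eq.sharp} because $\rho>\rho_0$.
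\end{proof}

\section{Further directions and the example revisited}

We do not know whether $\mathcal N(\lambda)$ itself can grow like $\lambda^{\rho+o(1)}$ when $n\geq2$. Lemma \ref{lem.coupling} discards slow particles at the price of an error which is exponentially small in norm. This is harmless for singular values, but not for the eigenvalues of a non-normal operator. We have not tried to optimize the powers of the logarithm. The perturbations in part (ii) are not compactly supported, and the optimal exponents for compactly supported perturbations and for potentials with unbounded Hessian are not determined here.

\begin{example}
Return to $V=|x|^2/2$, with $n=3$. By \eqref{eq.AV}, an approximation of $e^{-tP}$ to accuracy $\varepsilon$ needs rank of order $\log^6(1/\varepsilon)$. By Corollary \ref{cor.rank}, rank $\BigO(\log^8(1/\varepsilon))$ suffices for every potential in $\mathcal V_1$. The exponent $8$ is needed for some uniformly convex potentials which differ from $|x|^2/2$ by an arbitrarily small Schwartz function. Each individual singular value depends continuously on the perturbation, so the quadratic model still predicts any fixed number of them. It does not predict their rate of decay.
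\end{example}

\begin{thebibliography}{99}

\bibitem{AV1} A. Aleman and J. Viola, \emph{Singular-value decomposition of solution operators to model evolution equations}, arXiv:1409.1255.

\bibitem{AV2} A. Aleman and J. Viola, \emph{On weak and strong solution operators for evolution equations coming from quadratic operators}, arXiv:1409.1262.

\bibitem{AB} P. Alphonse and J. Bernier, \emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{ABL} P. Alphonse, J.-M. Bouclet and M. L\'eautaud, \emph{Short-time parametrix for the Fokker--Planck semigroup and applications}, arXiv:2607.13814.

\bibitem{An} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

\bibitem{ASS} A. Arnold, C. Schmeiser and B. Signorello, \emph{Propagator norm and sharp decay estimates for Fokker-Planck equations with linear drift}, arXiv:2003.01405.

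\bibitem{Ch} T. Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. 259 (2005).

\bibitem{CS} E. D. Courant and H. S. Snyder, \emph{Theory of the alternating-gradient synchrotron}, Ann. Physics 3 (1958).

\bibitem{GW} A. Guillin and F.-Y. Wang, \emph{Degenerate Fokker-Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations 253 (2012).

\bibitem{HN} B. Helffer and F. Nier, \emph{Hypoelliptic estimates and spectral theory for Fokker-Planck operators and Witten Laplacians}, Lecture Notes in Math. 1862, Springer, 2005.

\bibitem{HeNi} F. H\'erau and F. Nier, \emph{Isotropic hypoellipticity and trend to equilibrium for the Fokker-Planck equation with a high-degree potential}, Arch. Ration. Mech. Anal. 171 (2004).

\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, \emph{On instability mechanisms for inverse problems}, arXiv:2012.01855.

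\bibitem{Le} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.

\bibitem{Si} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
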